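\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\ii{\mathrm{i}}
\def\Op{\operatorname{Op}}
\def\Var{\operatorname{Var}}
\def\tr{\operatorname{tr}}
\def\dv{\operatorname{div}}
\def\HS{\mathrm{HS}}

\begin{document}
\title{Superdiffusion of energy for charged anharmonic oscillators without noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider particles on a line which repel each other through the Coulomb potential $1/r$, may also be joined by convex anharmonic springs, and obey Newton's equations with no stochastic perturbation. We prove that the Green--Kubo thermal conductivity is infinite at every temperature and density: with a time cutoff $t$, it is at least of order $\log t$. For the potential $r^{-s}$, $0<s<1$, and for long-range Fermi--Pasta--Ulam lattices in dimensions one and two, it is at least of order $t^{1-s}$. No ergodicity or clustering hypothesis is made. We also prove, for two marginal two-dimensional crystals, one of them of finite range, that the conductivity is infinite unless the stress has a Drude weight.
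\end{abstract}

\maketitle

\section{Introduction}

Fourier's law is believed to fail in low-dimensional systems that conserve momentum. The standard examples are lattices of oscillators
\[
\frac{d}{dt}q_x=p_x,\qquad \frac{d}{dt}p_x=-\partial_{q_x}U(q),
\]
where $U$ depends only on differences of the displacements. If $C(t)$ is the equilibrium autocorrelation of the total energy current per site, the claim is that the Green--Kubo integral
\begin{equation}\label{GK0}
\kappa(\lambda)=\frac1{T^2}\int_0^\infty e^{-\lambda t}C(t)\,dt
\end{equation}
diverges as $\lambda\to0$. For the Fermi--Pasta--Ulam (FPU) chain the numerical evidence is extensive \cite{LLP,LLP2}, and fluctuating hydrodynamics \cite{S} predicts the exponents. Long-range FPU chains have also been simulated \cite{DILL,XLC}.

Most proofs replace the nonlinearity by a conservative noise. For the harmonic chain with momentum exchange, the divergence was proved in \cite{BBO}, and a $3/4$-fractional diffusion equation was derived in \cite{BOS,KJO,JKO}; see also \cite{BGJ}. Saito, Sasada and Suda \cite{SSS} treated charged harmonic oscillators in a magnetic field and found the exponent $5/6$. Noisy harmonic systems with long-range couplings were solved in \cite{TS,Su}, and \cite{BG} treats exponential interactions with noise.

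Much less is known without noise. Mazur's inequality \cite{M} gives ballistic transport when the current overlaps a conserved quantity, as in integrable chains. The divergence in \cite{PC} is of this kind, and it disappears once the convective part of the current is subtracted. Prosen \cite{P} used almost conserved quadratic observables to obtain positive, finite lower bounds on diffusion constants. Doyon \cite{Do} developed this idea and derived superdiffusive bounds, assuming clustering properties of dynamical three-point functions. We know of no unconditional proof that \eqref{GK0} diverges for a nonlinear Hamiltonian system, apart from those which are integrable or are built to have a special symmetry.

The goal of this paper is to give such a proof for a natural system. We start from the chain of charged oscillators, remove the noise and the external field, allow anharmonic springs, and include the electric repulsion between the charges. Theorem \ref{thm1} states that
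\[
\kappa(\lambda)\ge c\log(1/\lambda)
\]
at every temperature, however small the charge. It covers the pure Coulomb gas on a line. It also gives $\kappa(\lambda)\ge c\lambda^{s-1}$ for interactions of Riesz type with exponent $s<1$, in dimension one and in dimension two. Theorem \ref{thm2} treats two marginal cases in dimension two: a crystal with the Coulomb dispersion relation, and a membrane with finite-range interactions. For both, the conductivity and the viscosity cannot both be finite.

The exponents can be read off as in \cite{SSS}. If phonons have dispersion relation $\omega(k)$ and scattering rate $R(k)$, one expects
\[
\kappa(\lambda)\approx\int\frac{|\nabla\omega(k)|^2}{\lambda+R(k)}\,dk .
\]
In \cite{SSS} the rate is supplied by the noise. Here it is unknown, but Theorem \ref{thm3} gives a rigorous form of the bound $R(k)\le C|k|$. For a finite sound speed this bound is just too weak. The group velocity of long plasma waves, however, is unbounded: $|\nabla\omega|^2$ is of order $|k|^{s-d}$, or $\log(1/|k|)$ for the Coulomb chain. The modes with $|k|\approx\lambda$ then give the stated bounds. The equal-time variance $C(0)$ is finite, so the divergence comes from slow decay in time.

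The test observable is a quadratic charge in the sense of \cite{P,Do}, inserted in a resolvent inequality of the kind used in \cite{LQSY,BG}. The technical point is to estimate it in a long-range, non-Gaussian Gibbs measure, where the leading terms of its time derivative must cancel. We use the Brascamp--Lieb inequality together with a comparison of electrical networks. Convexity methods for the Riesz gas were developed in \cite{Bo}, and the network comparison was used for displacement bounds in \cite{Pe}. For Theorem \ref{thm2} we add a dynamical corrector, and show that it is almost independent of the long waves.

The paper is organized as follows. Section 2 fixes notations. Section 3 introduces the models and the Green--Kubo formula, and Section 4 states the main results. In Section 5 we study the quadratic charge. Theorems \ref{thm1} and \ref{thm2} are proved in Sections 6 and 7. Three auxiliary estimates are proved in the appendices.

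\section{Notations}

Let $d\in\{1,2\}$, $N\ge3$, $\Lambda=(\Z/N\Z)^d$, $\T^d=[-\pi,\pi)^d$ and $\Lambda^*=\T^d\cap\frac{2\pi}N\Z^d$. For $f:\Lambda\to\mathbb C$ put
\[
\widehat f(k)=|\Lambda|^{-1/2}\sum_x e^{-\ii k\cdot x}f_x,\qquad (\tau_nf)_x=f_{x+n},\qquad \nabla_n=\tau_n-1 .
\]
The discrete Laplacian is $\Delta$, and $\Op(m)$ is the operator that multiplies $\widehat f(k)$ by $m(k)$. We write $f\cdot g=\sum_xf_xg_x$. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm. For random variables, $\|\cdot\|_m$ is the $L^m$ norm.

Fix a set $\mathcal P\subset\Z^d\setminus\{0\}$ which contains exactly one point of each pair $\pm n$, with $\mathcal P=\{1,2,\dots\}$ if $d=1$ and $e_1,e_2\in\mathcal P$ if $d=2$. Sums over $n$ run over $\mathcal P$.

Positive constants $c,C$ may depend on the model and the temperature. They never depend on $N$, $k$, $n$ or $\lambda$. We write $f\asymp g$ if $cg\le f\le Cg$.

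\section{The Dynamics}

\subsection{Deterministic dynamics.}
The Hamiltonian is $H=\frac12|p|^2+U(q)$ with $q,p\in\R^\Lambda$. Fix $g>0$, $0<s\le1$ and a convex function $V\in C^2(\R)$ such that $V''$ grows at most polynomially. The choice $V=0$ is allowed. In the first two models
\[
U(q)=\sum_{x\in\Lambda}\sum_nW_n(\nabla_nq_x),\qquad \alpha_n=g|n|^{-s-2}.
\]

\medskip
\noindent\textbf{(G) Coulomb and Riesz gases.} Here $d=1$, $g_0=g/(s(s+1))$, and
\[
W_n(r)=g_0\big((n+r)^{-s}-n^{-s}+sn^{-s-1}r\big)+1_{\{n=1\}}V(r).
\]
The configurations are those with $\nabla_1q_x>-1$ for all $x$. The particles sit at the points $x+q_x$ of a circle of length $N$. They interact with each other, and with all periodic images, through the potential $g_0r^{-s}$. The constants and the linear terms in $W_n$ make the series converge and do not change the forces, since $\sum_x\nabla_nq_x=0$. The Coulomb case is $s=1$. Other densities reduce to density one by scaling.

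\medskip
\noindent\textbf{(L) Long-range FPU lattices.} Here $d\in\{1,2\}$ and
\[
W_n(r)=\tfrac12\alpha_nr^2+1_{\{|n|=1\}}V(r).
\]

\noindent\textbf{(M) Membrane with anharmonic bending energy.} Here $d=2$, $\alpha_n=g1_{\{|n|=1\}}$ and
\[
U(q)=\frac12\sum_x\sum_n\alpha_n(\nabla_nq_x)^2+\sum_xV(\Delta q_x).
\]

We work modulo translations, on the hyperplane $\sum_xq_x=0$. Thus $\dot q$ is the projection of $p$ on this hyperplane, and $\dot p=-\nabla U$. The sublevel sets of $H$ are compact, so the flow is global. Its generator is denoted by $L$.

\subsection{Dispersion relation.}
Put $A=\sum_n\alpha_n\nabla_n^*\nabla_n=\Op(a)$, where
\[
a(k)=\omega(k)^2=\sum_n\alpha_n|e^{\ii k\cdot n}-1|^2 .
\]
For small $\delta>0$ let
\[
\Omega_\delta=\{k:\ \delta\le|k|\le2\delta,\ |k_1|\ge|k|/2\}.
\]

\begin{lemma}\label{disp}
The function $a$ is smooth and positive on $\T^d\setminus\{0\}$. In \textup{(G)} and \textup{(L)} we have $a(k)\asymp|k|^{2+s-d}$, except for $d=s=1$, where $a(k)\asymp k^2\log(2\pi/|k|)$. In \textup{(M)} we have $a(k)\asymp|k|^2$. In all cases $|\nabla a|\le Ca/|k|$, and for small $\delta$
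\[
\operatorname{sgn}(k_1)\,\partial_1a(k)\ge c\,a(k)/\delta,\qquad k\in\Omega_\delta .
\]
\end{lemma}

The proof is in Appendix \ref{appA}.

\subsection{Equilibrium measure.}
Fix a temperature $T>0$. We denote by $\E$ the expectation under the probability measure proportional to $e^{-H/T}dq\,dp$. The momenta are independent $N(0,T)$ variables, independent of $q$. The law of $q$ is log-concave and invariant under lattice shifts, so $\E q=0$. We set
\[
S(k)=\E|\widehat q(k)|^2,\qquad k\in\Lambda^*\setminus\{0\}.
\]
The flow acts on $L^2$ as a unitary group. A $C^1$ function $F$ with $F,LF\in L^2$ belongs to the domain of its generator.

\subsection{Energy current and Green--Kubo formula.}
In (G) and (L), share the energy of each bond equally between its ends. The rate at which energy flows from $x$ to $x+n$ is then $-\frac12(p_x+p_{x+n})W_n'(\nabla_nq_x)$. As usual we subtract the mean force, which removes the convective part. The total current in the direction $e_1$ is
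\[
J=-\frac12\sum_x\sum_nn_1(p_x+p_{x+n})\big(W_n'(\nabla_nq_x)-\E W_n'(\nabla_nq_x)\big).
\]
Put $\rho_{x,n}=W_n'(\nabla_nq_x)-\alpha_n\nabla_nq_x$ and $\tilde\rho_{x,n}=\rho_{x,n}-\E\rho_{x,n}$. Then $J=J_0+J_1$, where
\begin{equation}\label{current}
J_0=-\tfrac12\,p\cdot\Op(\ii\partial_1a)q,\qquad
J_1=-\frac12\sum_x\sum_nn_1(p_x+p_{x+n})\tilde\rho_{x,n},
\end{equation}
with the convention $\partial_1a(0)=0$. For $d=2$ the series for the harmonic part is not absolutely convergent, and \eqref{current} is its definition.

In (M) we assign the energy $V(\Delta q_x)$ to the site $x$. The current is then $J=J_0+J_1$ with the same $J_0$ and
\[
J_1=-\sum_xV'(\Delta q_x)(p_{x+e_1}-p_{x-e_1}).
\]
In every model $J$ is orthogonal to the constants, to $H$ and to the total momentum. Define
\[
\kappa_N(\lambda)=\frac1{T^2|\Lambda|}\int_0^\infty e^{-\lambda t}\,\E[J(t)J(0)]\,dt,\qquad
\kappa(\lambda)=\liminf_{N\to\infty}\kappa_N(\lambda).
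\]

\section{Main results}

\subsection{Divergence of the thermal conductivity.}

\begin{theorem}\label{thm1}
Consider the model \textup{(G)}, or the model \textup{(L)} with $d\in\{1,2\}$, at any temperature $T>0$. There is $c>0$ such that for all small $\lambda>0$
\[
\kappa(\lambda)\ge
\begin{cases}
c\log(1/\lambda)&\text{if } d=1,\ s=1,\\
c\,\lambda^{s-1}&\text{if } d\in\{1,2\},\ 0<s<1 .
\end{cases}
\]
In particular, the thermal conductivity $\lim_{\lambda\to0}\kappa(\lambda)$ is infinite in these cases.
\end{theorem}

\begin{remark}
Integrating by parts twice gives
\[
\kappa_N(\lambda)=\frac{\lambda^2}{2T^2|\Lambda|}\int_0^\infty e^{-\lambda t}\,\E\Big(\int_0^tJ(r)\,dr\Big)^2dt .
\]
So the mean square displacement of energy grows at least like $t\log t$, respectively $t^{2-s}$, in the sense of Laplace transforms.
\end{remark}

\begin{remark}
We do not claim that these rates are sharp, and we do not derive a fractional diffusion equation. Theorem \ref{thm1} uses the unbounded group velocity in an essential way. It does not settle the nearest-neighbour FPU chain.
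\end{remark}

\subsection{The marginal cases in dimension two.}
Let $d=2$, and consider either (L) with $s=1$ or (M). The first has the dispersion relation $\omega(k)\asymp|k|^{1/2}$ of a planar Coulomb crystal. Define
\[
Kq=(\nabla_{e_1}q,\nabla_{e_2}q)\ \text{ in (L)},\qquad Kq=\Delta q\ \text{ in (M)},\qquad \sigma=V'(Kq),
\]
where $V'$ acts on each entry. Let $\Sigma_j=\sum_x\sigma_{x,j}$, where the index $j$ takes two values in (L) and one value in (M). This is the total stress in (L) and the total bending moment in (M). For even $V$ it is centered and orthogonal to the energy and the momentum. The corresponding viscosity and Drude weight are
\[
\eta(\lambda)=\limsup_{N\to\infty}\frac1{T|\Lambda|}\sum_j\int_0^\infty e^{-\lambda t}\,\E[\Sigma_j(t)\Sigma_j(0)]\,dt,\qquad
\mathfrak D=\liminf_{\lambda\to0}\lambda\eta(\lambda).
\]

\begin{theorem}\label{thm2}
Consider \textup{(L)} with $d=2$, $s=1$, or \textup{(M)}. Suppose that $V\in C^3(\R)$ is even and convex, and that $V''$ and $V'''$ are bounded. There is $c>0$ such that
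\[
\liminf_{\lambda\to0}\kappa(\lambda)\ge c\,\mathfrak D^{-1/2}.
\]
In particular, $\kappa(\lambda)\to\infty$ if $\mathfrak D=0$, and $\kappa(\lambda)+\eta(\lambda)\to\infty$ in all cases.
\end{theorem}

\begin{remark}
The condition $\mathfrak D=0$ is a weak form of ergodicity: the time average of one observable vanishes, at no prescribed rate. We do not prove that it holds.
\end{remark}

\section{An almost conserved quadratic charge}

In this section we consider (G) and (L). Let $\varphi$ be a real odd function on $\Lambda^*$. Then $\Phi=\Op(\ii\varphi)$ is a real antisymmetric matrix. Define
\begin{equation}\label{defQ}
Q=-p\cdot\Phi q .
\end{equation}
In the harmonic lattice, $Q$ compares the energies of the phonons $k$ and $-k$, and it is conserved. In general, since $p\cdot\Phi p=0$,
\begin{equation}\label{LQ}
LQ=\nabla U\cdot\Phi q .
\end{equation}
Sums over $k$ below run over $\Lambda^*\setminus\{0\}$.

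\begin{theorem}\label{thm3}
Uniformly in $N$ and $\varphi$ we have $S(k)\asymp1/a(k)$, $\E J^2\le C|\Lambda|$, and
\begin{gather}
\E Q^2\le C\sum_k\frac{\varphi(k)^2}{a(k)},\qquad
\E(LQ)^2\le C\sum_k\frac{|k|^2\varphi(k)^2}{a(k)},\label{Qbounds}\\
\Big|\E[JQ]-\frac T2\sum_k\varphi(k)\,\partial_1a(k)\,S(k)\Big|\le C\sum_k\frac{|\varphi(k)|}{\sqrt{a(k)}} .\label{overlap}
\end{gather}
\end{theorem}

\subsection{Static inequalities.}
We use three published facts.
\begin{itemize}
\item Marginals and linear images of a log-concave measure are log-concave \cite{Pr}.
\item A real log-concave random variable satisfies $\|X\|_m\le C_m\|X\|_1$ for all $m\ge1$, with a universal constant $C_m$ \cite{Bor}.
\item If $U$ is $C^2$ with $U''>0$ on an open convex set, then under the probability measure proportional to $e^{-U/T}$ we have $\Var F\le T\,\E[\nabla F\cdot(U'')^{-1}\nabla F]$ \cite{BL}.
\end{itemize}
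Two integrations by parts give, for a vector field $X$,
\begin{equation}\label{bochner}
\E\big(X\cdot\nabla U-T\dv X\big)^2=T\,\E[X\cdot U''X]+T^2\,\E\tr\big((DX)^2\big).
\end{equation}
There are no boundary terms in (G), because the density vanishes faster than any power when a gap closes.

Put $c_{x,n}=W_n''(\nabla_nq_x)>0$, so that $w\cdot U''w=\sum_{x,n}c_{x,n}(\nabla_nw_x)^2$. Suppose that $\nabla F=\sum_n\nabla_n^*\theta_n$. By the Cauchy--Schwarz inequality,
\[
(w\cdot\nabla F)^2\le(w\cdot U''w)\sum_{x,n}\theta_{x,n}^2/c_{x,n}\qquad\text{for all }w .
\]
Hence the Brascamp--Lieb inequality gives
\begin{equation}\label{flow}
\Var F\le T\sum_{x,n}\E\frac{|\theta_{x,n}|^2}{c_{x,n}} .
\end{equation}
This also holds for complex $F$, with $\Var F=\E|F-\E F|^2$.

Let $v_x=|\Lambda|^{-1/2}e^{-\ii k\cdot x}$ with $k\ne0$. The gradient of $\widehat q(k)$ is $v=Av/a(k)$, so we may take $\theta_n=\alpha_n\nabla_nv/a(k)$. This yields
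\begin{equation}\label{Sflow}
S(k)\le\frac T{a(k)^2}\sum_n|e^{\ii k\cdot n}-1|^2\,\alpha_n^2\,\E\frac1{c_{0,n}} .
\end{equation}

\begin{lemma}\label{cond}
Put $\varepsilon_n=\|c_{0,n}-\alpha_n\|_4$. Then
\[
\sup_n\|\alpha_n/c_{0,n}\|_2\le C,\qquad \sum_n|n|^2\varepsilon_n\le C .
\]
\end{lemma}

\begin{proof}
In (L) we have $c_{x,n}\ge\alpha_n$, with equality unless $|n|=1$. By \eqref{flow}, the centered log-concave variable $\nabla_{e_j}q_0$ has variance at most $T/g$. All its moments are therefore bounded, and so is $\|V''(\nabla_{e_j}q_0)\|_4$.

In (G), let $h=1+\nabla_1q_0$. We show in Appendix \ref{appB} that
\begin{equation}\label{gaps}
\|h\|_m+\|1/h\|_m\le C_m\qquad\text{for all }m\ge1 .
\end{equation}
The variable $X_n=n+\nabla_nq_0$ is a sum of $n$ gaps, each distributed as $h$. By convexity,
\[
\|X_n/n\|_m+\|n/X_n\|_m\le C_m .
\]
Since $c_{0,n}=gX_n^{-s-2}+1_{\{n=1\}}V''(h-1)$, we obtain the first bound and $\varepsilon_1\le C$.

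The first bound and \eqref{Sflow} give $S(k)\le C/a(k)\le C|k|^{-1-s}$. Hence
\[
\E(\nabla_nq_0)^2\le\frac CN\sum_k\min(1,n^2k^2)|k|^{-1-s}\le Cn^s .
\]
By log-concavity, $\|\nabla_nq_0\|_8\le Cn^{s/2}$. For $n\ge2$, the mean value theorem and H\"older's inequality give
\[
\varepsilon_n\le C\|\nabla_nq_0\|_8\,\big\|\max(X_n^{-s-3},n^{-s-3})\big\|_8\le Cn^{-3-s/2}.
\]
Therefore $\sum_nn^2\varepsilon_n\le C$.
\end{proof}

\begin{lemma}\label{struct}
For $k\ne0$,
\begin{equation}\label{Sbounds}
\frac c{a(k)}\le S(k)\le\frac T{a(k)}+\frac{C|k|^2}{a(k)^2}\le\frac C{a(k)} .
\end{equation}
For all $k\in\Lambda^*$ and $n\in\mathcal P$, the Fourier transform of $x\mapsto\rho_{x,n}$ satisfies
\begin{equation}\label{rhobound}
\Var\widehat\rho_n(k)\le C|n|^2\varepsilon_n^2 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{cond},
\[
\alpha_n^2\,\E\frac1{c_{0,n}}-\alpha_n=\E\Big[\frac{\alpha_n}{c_{0,n}}(\alpha_n-c_{0,n})\Big]\le C\varepsilon_n .
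\]
Insert this in \eqref{Sflow}, and use $|e^{\ii k\cdot n}-1|\le|k||n|$ and $a\ge c|k|^2$. This gives the upper bounds in \eqref{Sbounds}.

Integration by parts gives $\E[\overline{\widehat q(k)}\;v\cdot\nabla U]=T$ and
\[
\E|v\cdot\nabla U|^2=T\sum_n|e^{\ii k\cdot n}-1|^2\,\E c_{0,n}\le T\big(a(k)+C|k|^2\big)\le Ca(k).
\]
The lower bound follows from the Cauchy--Schwarz inequality.

The gradient of $\widehat\rho_n(k)$ is $\nabla_n^*\xi$, where $\xi_x=v_x(c_{x,n}-\alpha_n)$. Note that $\|\xi_x\|_4=|\Lambda|^{-1/2}\varepsilon_n$. If $|n|=1$, we apply \eqref{flow} with $\theta_n=\xi$ and use $\|1/c_{0,n}\|_2\le C$. If $|n|>1$, then $\rho_n=0$ in (L). In (G) we write
\[
\nabla_n^*\xi=\nabla_1^*\theta_1,\qquad \theta_1=\sum_{m=0}^{n-1}\tau_{-m}\xi .
\]
Then $\E[|\theta_{x,1}|^2/c_{x,1}]\le Cn^2\varepsilon_n^2/|\Lambda|$, and \eqref{flow} gives \eqref{rhobound}.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}.}
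Integrating over $p$ gives $\E Q^2=T\sum_k\varphi^2S$. This proves the first bound in \eqref{Qbounds}.

For the second, apply \eqref{bochner} to $X=\Phi q$. Here $\dv X=0$ and $\tr\Phi^2=-\sum_k\varphi^2$. By \eqref{LQ},
\begin{equation}\label{cancel}
\E(LQ)^2=T\sum_k\varphi^2\,(aS-T)+T\sum_{x,n}\E\big[(c_{x,n}-\alpha_n)(\nabla_n\Phi q)_x^2\big].
\end{equation}
By \eqref{Sbounds}, $aS-T\le C|k|^2/a$. The variable $(\nabla_n\Phi q)_x$ is log-concave, so its $L^4$ norm is at most a constant times its $L^2$ norm. The second sum in \eqref{cancel} is therefore at most
\[
C\sum_n\varepsilon_n\sum_k|e^{\ii k\cdot n}-1|^2\varphi^2S\le C\sum_k\frac{|k|^2\varphi^2}a .
\]
This proves \eqref{Qbounds}.

Integrating over $p$ again,
\[
\E[J_0Q]=\frac T2\sum_k\varphi\,\partial_1a\,S,\qquad
\E[J_1Q]=\frac T2\sum_nn_1\,\E\big[(1+\tau_{-n})\tilde\rho_n\cdot\Phi q\big].
\]
By Parseval's identity and \eqref{rhobound},
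\[
|\E[J_1Q]|\le C\sum_n|n|^2\varepsilon_n\sum_k|\varphi|\sqrt S .
\]
This proves \eqref{overlap}.

Finally, \eqref{rhobound} gives $\E J_1^2\le C|\Lambda|\big(\sum_n|n|^2\varepsilon_n\big)^2$, and Lemma \ref{disp} gives $\E J_0^2\le C\sum_ka(k)/|k|^2\le C|\Lambda|$. \qed

\section{Proof of Theorem \ref{thm1}.}

Since $L$ is skew-adjoint and $J$ is real,
\[
\int_0^\infty e^{-\lambda t}\,\E[J(t)J(0)]\,dt=\lambda\,\E\big[J(\lambda^2-L^2)^{-1}J\big].
\]
Write $\E[JF]$ as the inner product of $(\lambda^2-L^2)^{-1/2}J$ and $(\lambda^2-L^2)^{1/2}F$. The Cauchy--Schwarz inequality gives, for every nonzero real $F$ in the domain of $L$,
\begin{equation}\label{resolvent}
\kappa_N(\lambda)\ge\frac\lambda{T^2|\Lambda|}\;\frac{(\E[JF])^2}{\lambda^2\,\E F^2+\E(LF)^2}.
\end{equation}
We take $F=Q$ as in \eqref{defQ}, with
\begin{equation}\label{phi}
\varphi(k)=\operatorname{sgn}(k_1)\,1_{\Omega_\delta}(k).
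\end{equation}
Put $a_\delta=a(\delta e_1)$ and $m=|\Omega_\delta\cap\Lambda^*|$. Then $a\asymp a_\delta$ on $\Omega_\delta$, and $m\asymp|\Lambda|\delta^d$ once $N$ is large enough, depending on $\delta$. Theorem \ref{thm3} and Lemma \ref{disp} give
\[
\E Q^2\le\frac{Cm}{a_\delta},\qquad \E(LQ)^2\le\frac{Cm\delta^2}{a_\delta},\qquad
\E[JQ]\ge m\Big(\frac c\delta-\frac C{\sqrt{a_\delta}}\Big).
\]
Since $a_\delta/\delta^2\to\infty$, we have $\E[JQ]\ge cm/\delta$ for small $\delta$. Choose $\delta=\lambda$ in \eqref{resolvent} and let $N\to\infty$. We obtain
\[
\kappa(\lambda)\ge c\,\lambda^{d-3}a_\lambda .
\]
By Lemma \ref{disp}, the right-hand side is of order $\log(1/\lambda)$ if $d=s=1$, and of order $\lambda^{s-1}$ if $s<1$. \qed

\section{Proof of Theorem \ref{thm2}.}

In the marginal cases, the charge $Q$ alone gives only a positive constant. We correct it so that the stress in $LQ$ is replaced by its time average.

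\subsection{Change of variables.}
Let $\gamma=1/2$ in (L) and $\gamma=1$ in (M). Then $\omega(k)\asymp|k|^\gamma$, and the symbol of $K$ is $O(|k|^{2\gamma})$.

Put $u=\Op(\omega)q$. We take for $\widehat u(0)$ an additional independent $N(0,T)$ variable, constant in time. Then $z=(u,p)$ ranges over $\R^\Lambda\times\R^\Lambda$, and $Kq=bz$. Here $b$ acts on the component $u$, and its symbol is that of $K$ divided by $\omega$. This symbol, set to $0$ at $k=0$, is continuous on $\T^2$ and is $O(|k|^\gamma)$. In these variables
\[
H=\tfrac12|z|^2+\sum V(bz),\qquad \dot z=\mathcal J\nabla H,\qquad \mathcal J(u,p)=(\Op(\omega)p,-\Op(\omega)u).
\]
We have
\[
\nabla H=z+b^*\sigma,\qquad I\le H''=I+b^*V''b\le CI,
\]
where $V''$ stands for the diagonal matrix with entries $V''(bz)$. The Brascamp--Lieb inequality gives the Poincar\'e inequality $\Var F\le T\,\E|\nabla F|^2$. Identity \eqref{bochner} holds with $H$ in place of $U$.

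Take $\varphi$ as in \eqref{phi} and $Q$ as in \eqref{defQ}. Since $Aq\cdot\Phi q=0$, equation \eqref{LQ} becomes
\[
LQ=\sigma\cdot Bz,\qquad Bz=b(\Phi u,0).
\]
Let $\Pi$ be the orthogonal projection on the vectors $(u,0)$ with $\widehat u$ supported in $\Omega_\delta$. Put
\[
\epsilon=\delta^\gamma,\qquad \nu=|\Lambda|\delta^{2+2\gamma}.
\]
From now on $N$ is large, depending on $\delta$ and on the time $\tau$ chosen below. Then $B=B\Pi$, and
\begin{equation}\label{Bbounds}
\|B\|_{\HS}^2\le C\nu,\qquad \|Bb^*\|_{\HS}^2+\|B\mathcal J\|_{\HS}^2\le C\epsilon^2\nu .
\end{equation}

\subsection{The corrector.}
Fix $\mathfrak D'>\mathfrak D$, and choose $\tau$ with $\tau^{-1}\eta(\tau^{-1})<\mathfrak D'$. Constants $C_\tau$ may depend on $\tau$, while $c$ and $C$ do not depend on $\tau$ or $\mathfrak D'$. Neither kind depends on $N$ or $\delta$. Define
\[
\bar\sigma=\frac1\tau\int_0^\tau\sigma(t)\,dt,\qquad f=\int_0^\tau\Big(1-\frac t\tau\Big)\sigma(t)\,dt,
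\]
as functions of the initial point $z$. Then $Lf=\bar\sigma-\sigma$. Since $V$ is even, $\sigma$, $\bar\sigma$ and $f$ are odd in $z$, hence centered.

We have $(\sin(y/2)/(y/2))^2\le5/(1+y^2)$. By the spectral theorem, for large $N$,
\begin{equation}\label{drude}
\sum_j\E|\widehat{\bar\sigma}_j(0)|^2\le5T\mathfrak D' .
\end{equation}

For $k\in\Lambda^*$, let $M_k$ multiply every field by $e^{-\ii k\cdot x}$. Let $\vartheta$ be a common nondecreasing modulus of continuity of $\omega$ and of the symbol of $b$. The next lemma is proved in Appendix \ref{appC}.

\begin{lemma}\label{deriv}
Let $G_t$ be the Jacobian matrix of $z\mapsto\sigma(t)$. For $0\le t\le\tau$, all $z$ and all unit vectors $w$,
\[
\|G_t\|\le C_\tau,\qquad \|G_t\Pi\|+\|(\partial_wG_t)\Pi\|_{\HS}\le C_\tau\epsilon,\qquad \|[M_k,G_t]\|\le C_\tau\vartheta(|k|).
\]
Moreover, $\|[M_k,H'']\|\le C\vartheta(|k|)$.
\end{lemma}

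The bounds on $G_t$ pass to the Jacobian $\bar G$ of $\bar\sigma$ and to the Jacobian of $f$.

\begin{lemma}\label{bilinear}
Let $F_1,F_2$ be centered vector-valued $C^1$ functions of $z$ whose Jacobians have norm at most $\ell$. For every matrix $M$,
\[
\Var(F_1\cdot MF_2)\le4T^2\ell^4\|M\|_{\HS}^2 .
\]
\end{lemma}

\begin{proof}
The gradient of $F_1\cdot MF_2$ has norm at most $\ell(|MF_2|+|M^*F_1|)$. The Poincar\'e inequality, applied to each coordinate, gives $\E|MF_2|^2\le T\ell^2\|M\|_{\HS}^2$, and likewise for $M^*F_1$. Apply it once more to $F_1\cdot MF_2$.
\end{proof}

\begin{lemma}\label{cont}
We have $\E|\widehat{\bar\sigma}_j(k)|^2\le\E|\widehat{\bar\sigma}_j(0)|^2+C_\tau\vartheta(|k|)$.
\end{lemma}

\begin{proof}
We use the Helffer--Sj\"ostrand formula \cite{HS}:
\[
\Var F=T\big\langle\nabla F,(\mathcal D+H'')^{-1}\nabla F\big\rangle .
\]
Here the bracket is the $L^2$ inner product of vector fields, and $\mathcal D=-T\Delta_z+\nabla H\cdot\nabla_z\ge0$ acts on each coordinate.

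Let $\zeta$ be the unit vector equal to $|\Lambda|^{-1/2}$ in the component $j$ and to $0$ in the other component, if there is one. Then
\[
\nabla\widehat{\bar\sigma}_j(k)=\bar G^*M_k\zeta .
\]
By Lemma \ref{deriv}, this differs from $M_k\nabla\widehat{\bar\sigma}_j(0)$ by at most $C_\tau\vartheta(|k|)$ in norm, and both vectors have norm at most $C_\tau$.

The unitary matrix $M_k$ commutes with $\mathcal D$, and $\mathcal D+H''\ge I$. By the resolvent identity,
\[
\big\|M_k^{-1}(\mathcal D+H'')^{-1}M_k-(\mathcal D+H'')^{-1}\big\|\le C\vartheta(|k|).
\]
The claim follows.
\end{proof}

The following lemma says that $\bar\sigma$ and the long waves are almost independent. It is essential that its leading constant does not depend on $\tau$.

\begin{lemma}\label{factor}
We have $\Var(\bar\sigma\cdot Bz)\le\nu\big(C\mathfrak D'+C_\tau\vartheta(2\delta)+C_\tau\epsilon^2\big)$.
\end{lemma}

\begin{proof}
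Put $X=B^*\bar\sigma$. Since $z=\nabla H-b^*\sigma$,
\[
\bar\sigma\cdot Bz=\big(X\cdot\nabla H-T\dv X\big)+T\dv X-\bar\sigma\cdot Bb^*\sigma .
\]
By Lemma \ref{bilinear} and \eqref{Bbounds}, the last term has variance at most $C_\tau\epsilon^2\nu$.

We have $DX=B^*\bar G=\Pi B^*\bar G$, so $\dv X=\tr(B^*\bar G\Pi)$. For a unit vector $w$,
\[
|\partial_w\dv X|\le\|B\|_{\HS}\,\|(\partial_w\bar G)\Pi\|_{\HS}\le C_\tau\epsilon\sqrt\nu .
\]
The Poincar\'e inequality gives $\Var(\dv X)\le C_\tau\epsilon^2\nu$.

For the first term we use \eqref{bochner}. On the one hand,
\[
\big|\tr\big((DX)^2\big)\big|=\big|\tr\big((B^*\bar G\Pi)^2\big)\big|\le\|B^*\bar G\Pi\|_{\HS}^2\le C_\tau\epsilon^2\nu .
\]
On the other hand, by Parseval's identity, Lemma \ref{cont} and \eqref{drude},
\[
\E[X\cdot H''X]\le C\,\E|X|^2\le C\nu\sup_{k\in\Omega_\delta\cap\Lambda^*}\sum_j\E|\widehat{\bar\sigma}_j(k)|^2\le\nu\big(C\mathfrak D'+C_\tau\vartheta(2\delta)\big).
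\]
Adding the three contributions proves the lemma.
\end{proof}

\subsection{Conclusion.}
Define
\[
F=Q+f\cdot Bz-\E[f\cdot Bz].
\]
Then $LF=\bar\sigma\cdot Bz+f\cdot B\mathcal Jz$ and $\E LF=0$. By Lemmas \ref{bilinear} and \ref{factor} and by \eqref{Bbounds}, if $\delta$ is small enough, depending on $\tau$ and $\mathfrak D'$, then
\begin{equation}\label{F1}
\E(LF)^2\le C\mathfrak D'\,|\Lambda|\,\delta^{2+2\gamma}.
\end{equation}

Since $I\le H''\le CI$, we have $\E|\widehat u(k)|^2\asymp1$. The upper bound is the Poincar\'e inequality, and the lower bound follows by integration by parts as in Lemma \ref{struct}. Thus $S\asymp1/a$. Also $\Var(f\cdot Bz)\le C_\tau\nu$ by Lemma \ref{bilinear}. Hence, for small $\delta$,
\begin{equation}\label{F2}
\E F^2\le C|\Lambda|\delta^{2-2\gamma}+C_\tau\nu\le C|\Lambda|\delta^{2-2\gamma}.
\end{equation}

In both models $J_1=-\sigma\cdot Ep$, where $E$ is a Fourier multiplier with symbol $O(|k|^{2\gamma-1})$. The Poincar\'e inequality gives $\E|\widehat\sigma_j(k)|^2\le C$. Integrating over $p$ and using Lemma \ref{disp}, we find
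\[
\E[J_0Q]\ge c|\Lambda|\delta,\qquad |\E[J_1Q]|\le C|\Lambda|\delta^{1+\gamma},
\]
and
\[
\E J^2\le C\sum_{k\ne0}|k|^{2\gamma-2}+C|\Lambda|\le C|\Lambda| .
\]
The corrector therefore changes the overlap by at most $C_\tau(|\Lambda|\nu)^{1/2}=C_\tau|\Lambda|\delta^{1+\gamma}$. For small $\delta$,
\begin{equation}\label{F3}
\E[JF]\ge c|\Lambda|\delta .
\end{equation}

Insert \eqref{F1}, \eqref{F2} and \eqref{F3} in \eqref{resolvent}, and let $N\to\infty$. We get
\[
\kappa(\lambda)\ge\frac{c\,\lambda\,\delta^{2\gamma}}{\lambda^2+\mathfrak D'\delta^{4\gamma}} .
\]
For small $\lambda$ we may choose $\delta$ with $\lambda=\sqrt{\mathfrak D'}\,\delta^{2\gamma}$. This gives $\liminf_{\lambda\to0}\kappa(\lambda)\ge c/\sqrt{\mathfrak D'}$. Now let $\mathfrak D'\downarrow\mathfrak D$.

Finally, if $\mathfrak D>0$ then $\eta(\lambda)\to\infty$. Since $\kappa,\eta\ge0$, the last assertion of the theorem follows. \qed

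\appendix

\section{Proof of Lemma \ref{disp}}\label{appA}

Positivity follows from the nearest-neighbour terms, and the case (M) is explicit. If $d=s=1$, then
\[
a''(k)=2g\sum_{n\ge1}\frac{\cos kn}n=-2g\log|2\sin(k/2)|,\qquad a(0)=a'(0)=0,
\]
and the claims follow by integration.

In the other cases, $\beta=2+s-d$ lies in $(0,2)$. Let $\chi$ be a smooth radial function, equal to $1$ near $0$ and supported in the open unit ball. Put $F(y)=g(1-\chi(y))|y|^{-s-2}$. Its Fourier transform $\mathcal FF$ on $\R^d$ is smooth away from $0$ and decays rapidly with all its derivatives. By scaling,
\[
\mathcal FF(0)-\mathcal FF(k)=c_0|k|^\beta-g\int\chi(y)|y|^{-s-2}(1-\cos k\cdot y)\,dy,\qquad c_0>0 .
\]
The last integral is a smooth even function of $k$. Poisson summation gives
\[
a(k)=\sum_{m\in\Z^d}\big(\mathcal FF(2\pi m)-\mathcal FF(k+2\pi m)\big).
\]
So $a$ is smooth away from $0$. Near $0$ it is the sum of $c_0|k|^\beta$ and a smooth even function that vanishes at $0$. As $\beta<2$, all the claims follow.

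\section{Moments of the gaps}\label{appB}

We prove \eqref{gaps}. The gap $h$ is positive and log-concave, and $\E h=1$. This bounds its positive moments.

Let $\pi$ be the density of $h$ on $(0,N)$. The function $U-g_0h^{-s}$ is convex. By \cite{Pr},
\[
\pi(r)=e^{-g_0r^{-s}/T}\,\pi_1(r)
\]
with $\pi_1$ log-concave.

The right derivative of $\log\pi$ at $1/4$ is larger than $-2$. Otherwise, by concavity, $h-1/4$ conditioned to be positive would be stochastically dominated by an exponential variable of mean $1/2$. This would give $\E h\le3/4$.

Hence the slope of $\log\pi_1$ on $(0,1/4]$ is at least $-P$, where $P=2+g_0s4^{s+1}/T$. For $r\le1/8\le r'\le1/4$ we obtain
\[
\pi(r)\le e^{-g_0r^{-s}/T}\,e^{P/4+g_08^s/T}\,\pi(r').
\]
Averaging over $r'\in[1/8,1/4]$ gives $\pi(r)\le Ce^{-g_0r^{-s}/T}$ for $r\le1/8$, uniformly in $N$. This bounds all the negative moments.

\section{Proof of Lemma \ref{deriv}}\label{appC}

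Let $R_t$ be the Jacobian of $z\mapsto z(t)$, and let $V''_t$ be the diagonal matrix $V''(bz(t))$. Put $Y_t=bR_t$. Then
\[
G_t=V''_tY_t,\qquad \dot R_t=\mathcal J(I+b^*V''_tb)R_t .
\]
The coefficient matrix is bounded, so $\|R_t\|+\|R_t^{-1}\|\le C_\tau$. This bounds $G_t$.

Duhamel's formula gives
\[
Y_t\Pi=be^{t\mathcal J}\Pi+\int_0^tbe^{(t-r)\mathcal J}\mathcal Jb^*V''_r\,Y_r\Pi\,dr .
\]
The matrix $e^{t\mathcal J}$ is orthogonal and does not mix wave numbers. Hence $\|be^{t\mathcal J}\Pi\|\le C\epsilon$. Gronwall's inequality gives $\|Y_t\Pi\|\le C_\tau\epsilon$, and the same bound holds for $G_t\Pi$.

The matrix $m_t=\partial_wV''_t$ is diagonal, with entries $V'''(bz(t))\,Y_tw$. Therefore $\|m_t\|_{\HS}\le C|Y_tw|\le C_\tau$. Differentiating the equation for $R_t$, we find
\[
\partial_wG_t=m_tY_t+V''_tb\int_0^tR_tR_r^{-1}\mathcal Jb^*\,m_rY_r\,dr .
\]
Since $\|m_rY_r\Pi\|_{\HS}\le\|m_r\|_{\HS}\|Y_r\Pi\|\le C_\tau\epsilon$, the bound on $(\partial_wG_t)\Pi$ follows.

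Finally, $M_k$ commutes with diagonal matrices, and
\[
\|[M_k,\Op(m)]\|\le\sup_{k'}|m(k'+k)-m(k')| .
\]
So the commutators of $M_k$ with $b$, $b^*$, $\mathcal J$ and $H''$ have norm at most $C\vartheta(|k|)$. The identity
\[
[M_k,R_t]=\int_0^tR_tR_r^{-1}\,[M_k,\mathcal JH''(z(r))]\,R_r\,dr
\]
then gives the bound on $[M_k,G_t]$.

\end{document}
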